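\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bbx}{\boldsymbol{X}}
\newcommand{\bby}{\boldsymbol{Y}}
\newcommand{\bbz}{\boldsymbol{Z}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the distributional decomposition]{A short proof of the distributional
decomposition of finite spreadable random arrays}
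\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A random array is approximately spreadable if any two of its subarrays of the same size have almost
the same law. Dodos, Tyros and Valettas proved that the small subarrays of a large, finite-valued,
approximately spreadable array are close in law to a finite mixture of arrays generated by independent
labels on the indices.

We give a short, self-contained proof of this theorem, based on the chain rule for entropy and Pinsker's
inequality. In every fixed dimension, the proof also replaces the original iterated exponential bound on
the size of the array by a polynomial.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction} \label{sec1}

\subsection{Overview}

De Finetti's theorem and its descendants express random objects with a symmetric law as functions of
independent noise. This paper concerns a finite theorem of this kind for the following objects.
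We write $\nn=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

\begin{defn}[Random arrays]
Given an integer $d\ge 0$ and $I\subseteq\nn$, a family $\bbx=\langle X_s:s\in\binom{I}{d}\rangle$ of
random variables is called a \emph{$d$-dimensional random array on $I$}. Its restriction to
$\binom{L}{d}$, for $L\subseteq I$, is the \emph{subarray} $\bbx_L$. When $L$ is finite, we regard
$\bbx_L$ as an array on $[\,|L|\,]$ through the increasing enumeration of $L$.
\end{defn}

In particular, a $0$-dimensional array is a single random variable $X_\emptyset$.

Representation theorems for infinite arrays are due to Aldous \cite{Ald81}, Hoover \cite{Hoo79},
Fremlin and Talagrand \cite{FT85}, and Kallenberg \cite{Kal92}; see also \cite{Kal05}. Finite
exchangeable sequences and arrays can be treated by comparing sampling with and without replacement
\cite{DF80,VA14}. That comparison does not apply directly when the law is invariant only under
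increasing maps, because independently sampled indices do not arrive in increasing order.
An effective theorem for this case, the \emph{distributional decomposition}, was obtained by Dodos,
Tyros and Valettas \cite{DTV25}. Theirs is the only effective proof in general dimension that we know
of, and our aim is to give a simpler one. (Their paper also contains an independent, Hoeffding-type
decomposition of square-integrable arrays, which we do not discuss.)

\subsection{The notion of symmetry}

For random variables $Z,Z'$ with values in the same finite set, let
$\rho(Z,Z')\coloneqq\max_A|\prob(Z\in A)-\prob(Z'\in A)|$ be the total variation distance between their laws.

\begin{defn}[Approximate spreadability \cite{DTV25}]
A finite-valued random array $\bbx$ on $I$ is \emph{$\eta$-spreadable} if
$\rho(\bbx_L,\bbx_{L'})\le\eta$ whenever $L,L'\subseteq I$ are finite and $|L|=|L'|$.
It is \emph{spreadable} if this holds with $\eta=0$.
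\end{defn}

\subsection{Random arrays with finite-valued entries}

\subsubsection{\!\!}

We first describe the approximating arrays. If $\omega=(\omega_i)$ is a sequence and
$s=\{i_1<\dots<i_d\}$, then $\omega_s$ stands for $(\omega_{i_1},\dots,\omega_{i_d})$.
Let $\cx$, $J$ and $\Omega$ be nonempty finite sets. For each $j\in J$ take a weight $\lambda_j>0$,
a probability measure $\mu_j$ on $\Omega$, and functions $h^a_j\colon\Omega^d\to[0,1]$ $(a\in\cx)$,
subject to $\sum_j\lambda_j=1$ and $\sum_a h^a_j=1$. These data determine the law of a spreadable
array $\bbz$ on $\nn$ through the formula
\begin{equation} \label{e-mix}
\prob\big(Z_s=a_s\text{ for all }s\in\mathcal{F}\big)=
\sum_{j\in J}\lambda_j\int\prod_{s\in\mathcal{F}}h_j^{a_s}(\omega_s)\,d\mu_j^{\otimes\nn}(\omega),
\end{equation}
where $\mathcal{F}\subseteq\binom{\nn}{d}$ is finite and $a_s\in\cx$.

\subsubsection{\!\!}

Here is the decomposition, with the constants that our proof gives.

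\begin{thm}[Distributional decomposition] \label{t-main}
Let $k\ge d\ge1$ and $m\ge2$ be integers, let $0<\ee\le1$, and put
\begin{equation} \label{e-const}
C_0\coloneqq\big\lceil 32\,d^2k^{3d}\,\ee^{-2}\log m\big\rceil^{4^d(d+1)!}.
\end{equation}
Suppose that $n\ge C_0$ and that $\bbx$ is a $(1/C_0)$-spreadable, $d$-dimensional random array on $[n]$
with values in an $m$-element set $\cx$. Then there is an array $\bbz$ of the form \eqref{e-mix}, with
$|J|\le m^{\binom{k}{d}}$ and $|\Omega|=\lceil 2k^2/\ee\rceil$, such that
\begin{equation} \label{e-goal}
\rho(\bbx_L,\bbz_L)\le\ee\qquad\text{for every }L\in\tbinom{[n]}{k}.
\end{equation}
Moreover, every $\mu_j$ can be taken uniform and every $h^a_j$ can be taken $\{0,1\}$-valued.
\end{thm}

The last assertion gives a functional form of the result.

\begin{thm} \label{t-fun}
Under the hypotheses of Theorem \ref{t-main}, there is a Borel map $f\colon[0,1]^{d+1}\to\cx$ such
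that \eqref{e-goal} holds for the array $Z_s=f(\zeta,\xi_s)$, where $\zeta,\xi_1,\xi_2,\dots$ are
independent and uniform on $[0,1]$.
\end{thm}

\begin{rem} \label{r-const}
Theorems 1.4 and 1.5 of \cite{DTV25} are these statements, without the last sentence of
Theorem \ref{t-main}, and with the $2d$-fold iterated exponential
\[ C\coloneqq\exp^{(2d)}\big(2^8m^{7k^d}\ee^{-2}\big) \]
in place of $C_0$ and of the bounds on $|J|$ and $|\Omega|$. Our three quantities are at most $C$
(see Subsection \ref{s-const}), so both theorems are recovered in full.

For fixed $d$, the number $C_0$ is polynomial in $k$, $\log m$ and $1/\ee$, of degree
$\exp(O(d\log 2d))$. This gives the double exponential dependence on $d$ asked for in
\cite[Remark 4.4]{DTV25}, up to a logarithmic factor in the top exponent.
\end{rem}

\subsection{Outline of the proof/Structure of the paper}

\subsubsection{\!\!}

Section \ref{sec2} lowers the dimension by one. Replace each of $k$ indices by $M$ consecutive
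indices, and choose one of these at random. An entry of $\bbx_{[k]}$ then becomes a random entry
of an $M\times\dots\times M$ tensor. We make two observations.
\begin{enumerate}
\item[(a)] The entries of one such tensor are almost independent given a suitable \emph{shell} of
other entries, and this shell can be read from a $(d-1)$-dimensional array.
\item[(b)] While the chosen position runs through all $M^d$ entries of one tensor, it meets at most
$M^{d-1}$ entries of any other. So few entries carry almost no information about a typical one of $M^d$
almost independent variables.
\end{enumerate}
Consequently, each tensor may be redrawn independently from its own shell, however the tensors
were correlated to begin with.

In Section \ref{sec3} we iterate this down to dimension $0$. The result is a random function of $d$
labels that reproduces the law of $\bbx_{[k]}$, up to a small error, on \emph{any} $k$ distinct labels in
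\emph{any} order. Both theorems follow because independent uniform labels are usually distinct.

\subsubsection{\!\!}

The closest earlier argument is that of \cite{DTV25}. From it we keep the induction on the dimension,
the construction of a lower-dimensional array from blocks of indices and one terminal block, and the
use of an increment argument together with the lexicographic order.

The main difference is observation (b). In \cite[Section 2]{DTV25} an entry is conditioned on data
attached to all $k$ indices, and these data are absorbed into blocks $k$ times longer; this costs an
exponential in each dimension. By (b), we need approximate independence only inside a single tensor,
and nothing has to be absorbed. Also, our induction carries a random function rather than a partition.
Hence the coding in \cite[Section 3 and Appendix A]{DTV25}, with its box norms and concentration
estimates, is not needed. Neither are the compatibility analysis, the expansion of products, or the
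separate one-dimensional case in \cite[Section 4]{DTV25}.

The general tools are known. Conditioning until an entropy stabilizes is the method of Raghavendra and
Tan \cite{RT12} and of Brand\~{a}o and Harrow \cite{BH17}; for $d=1$, Lemma \ref{l-shell} is
essentially the finite de Finetti argument presented by Berta, Gavalakis and Kontoyiannis \cite{BGK23}.
The principle that a short message says little about a typical member of a long independent list is
familiar from Raz's work on parallel repetition \cite{Raz98}. The last step is the sampling argument
of Diaconis and Freedman \cite{DF80}.


\section{Approximation by a random array of lower dimension} \label{sec2}

The purpose of this section is to prove Proposition \ref{p-red}, which simulates a small subarray of
a $d$-dimensional array from a $(d-1)$-dimensional array and independent noise.

\subsection{Toolbox}

The distance $\rho$ is jointly convex in the two laws, and it does not increase when the same
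(possibly independently randomized) map is applied to both variables. Moreover, $Z$ and $Z'$ can be
coupled so as to differ with probability $\rho(Z,Z')$.

We write $H$ for Shannon entropy, with natural logarithms. We use freely the chain rule,
subadditivity, and the fact that conditioning does not increase entropy; see \cite[Chapter~2]{CT06}.
The following two estimates are also standard. For the sharp form of the second, see \cite{AS19}.

\begin{fact} \label{f-ent}
Let $Z,Z',S,S',R$ be finite-valued random variables.
\begin{enumerate}
\item[(i)] If $(Z',S)$ has the law of $(Z,S)$, and $Z'$ is conditionally independent of $R$ given $S$, then
\[ 2\rho\big((Z,R),(Z',R)\big)^2\le H(Z\mid S)-H(Z\mid S,R). \]
\item[(ii)] If $Z,Z'$ take values in a set of size at most $e^\beta$, where $\beta\ge1$, and
$\rho\big((Z,S),(Z',S')\big)\le\eta$, then $|H(Z\mid S)-H(Z'\mid S')|\le3\beta\sqrt{\eta}$.
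\end{enumerate}
\end{fact}

\begin{proof}
The right-hand side in (i) is the relative entropy of the law of $(Z,S,R)$ with respect to that of
$(Z',S,R)$. So (i) follows from Pinsker's inequality \cite[Lemma 11.6.1]{CT06}, which says that
relative entropy is at least twice the square of the total variation distance.

For (ii), couple the pairs so that they differ with probability $p\le\eta$, and let $E$ be the
indicator of this event. Then $H(E)\le2\sqrt{p}$. Since the pairs agree when $E=0$,
\[ H(Z\mid S)\le H(E)+H(Z\mid S,E)\le2\sqrt{p}+p\beta+H(Z'\mid S',E)\le3\beta\sqrt{\eta}+H(Z'\mid S'). \]
The same holds with the two pairs interchanged.
\end{proof}

\subsection{The approximation}

For $s=\{i_1<\dots<i_d\}$ and a $(d-1)$-dimensional array $\bby$, put
$Y_{\partial s}\coloneqq(Y_{s\setminus\{i_1\}},\dots,Y_{s\setminus\{i_d\}})$. From now on,
$\langle\,\cdot\,\rangle_s$ denotes a family indexed by $s\in\binom{[k]}{d}$.

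\begin{prop} \label{p-red}
Let $n'\ge k\ge d\ge1$ and $M,n$ be integers, let $\beta\ge1$ and $0<\delta\le1$, and assume that
\begin{equation} \label{e-hyp}
M\ge4k^{3d}\beta\delta^{-2},\qquad n\ge2n'M^2,\qquad0\le\eta\le M^{-2}.
\end{equation}
Let $\bbx$ be an $\cx$-valued, $\eta$-spreadable, $d$-dimensional random array on $[n]$, where
$\log|\cx|\le\beta$. Then there are a set $\cy$ with $\log|\cy|\le M^{3d}\beta$, a $\cy$-valued,
$\eta$-spreadable, $(d-1)$-dimensional random array $\bby$ on $[n']$, and a Borel map
$\Psi\colon\cy^d\times[M]^d\times[0,1]\to\cx$ such that
\begin{equation} \label{e-red}
\rho\big(\bbx_{[k]},\langle\Psi(Y_{\partial s},v_s,U_s)\rangle_s\big)\le\delta.
\end{equation}
Here $v_1,\dots,v_k$ are uniform on $[M]$, the $U_s$ are uniform on $[0,1]$, and all these variables
are independent of one another and of $\bby$.
\end{prop}

We keep these hypotheses until the end of the section, and we set $K\coloneqq\binom{k}{d}\le k^d$.

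\subsubsection{Step 1: one tensor}

Let $P_1<\dots<P_d$ be $\ell$-element subsets of $[n]$, where $P<P'$ means that $\max P<\min P'$.
Write $P_r(x)$ for the $x$-th smallest element of $P_r$. We call the random tensor
\[ V(u)\coloneqq X_{\{P_1(u_1),\dots,P_d(u_d)\}},\qquad u\in[\ell]^d, \]
a \emph{box of side $\ell$}. It is a fixed function of $\bbx_{P_1\cup\dots\cup P_d}$, so any two boxes
of the same side are within distance $\eta$. If $\ell\ge M$, then the \emph{core} of $V$ is its
restriction to $[M]^d$, and the \emph{shell} of $V$ is its restriction to $[\ell]^d\setminus[M]^d$.

\begin{lem}[Approximate independence] \label{l-shell}
There is a box of some side $\ell$, with $M\le\ell\le M^2$, whose core $T$ and shell $S$ satisfy
\begin{equation} \label{e-tc}
\sum_{w\in[M]^d}H\big(T(w)\mid S\big)-H(T\mid S)\le4\beta M^{d-1}.
\end{equation}
\end{lem}

\begin{proof}
Since $n\ge dM(M+1)$, there is a box $V$ of side $M(M+1)$. Let $T$ be its core. For $j\in[M+1]$, let
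$S_j$ be the restriction of $V$ to $[jM]^d\setminus[M]^d$, and put
$a_j\coloneqq\sum_{w\in[M]^d}H(T(w)\mid S_j)$. All the $a_j$ lie in $[0,\beta M^d]$, so for some $j\in[M]$,
\begin{equation} \label{e-gap}
a_j-a_{j+1}\le\beta M^{d-1}.
\end{equation}

Fix $w\in[M]^d$, and let $D$ be the set of all $u\in[jM]^d$ such that $u_r>w_r$ for some $r$.
For $u\in[jM]^d$, obtain $\sigma(u)$ by adding $M$ to each coordinate $u_r$ that exceeds $w_r$.
The map $\sigma$ is strictly increasing in each coordinate, so $V\circ\sigma$ is a box of side $jM$,
as is the restriction of $V$ to $[jM]^d$. Moreover, $\sigma$ fixes $w$ and sends $D$ into
$[(j+1)M]^d\setminus[M]^d$. By Fact \ref{f-ent}(ii) and $\eta\le M^{-2}$,
\[ H\big(T(w)\mid S_{j+1}\big)\le H\big(V(\sigma(w))\mid(V\circ\sigma)|_D\big)
\le H\big(V(w)\mid V|_D\big)+3\beta/M. \]
The set $D$ contains $[jM]^d\setminus[M]^d$, as well as every $u\in[M]^d$ that follows $w$
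lexicographically. Therefore,
\[ H\big(T(w)\mid S_{j+1}\big)\le
H\big(T(w)\mid S_j,\langle T(u):u>_{\mathrm{lex}}w\rangle\big)+3\beta/M. \]
Summing over $w$ and using the chain rule, we get $a_{j+1}\le H(T\mid S_j)+3\beta M^{d-1}$.
Together with \eqref{e-gap}, this proves \eqref{e-tc} for $\ell=jM$ and $S=S_j$.
\end{proof}

\subsubsection{Step 2: several tensors}

Fix $\ell$, $T$ and $S$ as in Lemma \ref{l-shell}. Choose a Borel map
\[ g\colon\cx^{[\ell]^d\setminus[M]^d}\times[0,1]\to\cx^{[M]^d} \]
such that, for $U$ uniform on $[0,1]$, the tensor $g(z,U)$ has the conditional law of $T$ given $S=z$.
When $\prob(S=z)=0$, let $g(z,\cdot)$ be any constant. The next lemma involves no symmetry assumption.

\begin{lem}[Resampling] \label{l-res}
Let $\langle(T_s,S_s)\rangle_s$ be copies of $(T,S)$ with an arbitrary joint law. Let $(v_i)$ and
$(U_s)$ be as in Proposition \ref{p-red}, and independent of these copies. Then
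\[ \rho\big(\langle T_s(v_s)\rangle_s,\langle g(S_s,U_s)(v_s)\rangle_s\big)\le K\sqrt{2K\beta/M}. \]
\end{lem}

\begin{proof}
Replace the tensors $T_s$ by $T'_s\coloneqq g(S_s,U_s)$ one at a time, in any order. It suffices to
show that each replacement moves the law of the $K$ sampled entries by at most $\sqrt{2K\beta/M}$.
Consider the replacement of $T_s$, and for $t\ne s$ let $W_t$ be whichever of $T_t,T'_t$ is in use at
that stage. By convexity, we may fix the values of $v_i$ for $i\notin s$.

If $t\ne s$, then $|t\cap s|\le d-1$, and so $v_t$ now ranges over a fixed set of at most $M^{d-1}$
positions. Let $R$ list the entries of $W_t$ at all these positions, for all $t\ne s$. Then
$H(R)\le(K-1)\beta M^{d-1}$, and consequently
\begin{equation} \label{e-R}
\sum_{w\in[M]^d}H\big(T_s(w)\mid S_s,R\big)\ge H(T_s\mid S_s,R)\ge H(T_s\mid S_s)-(K-1)\beta M^{d-1}.
\end{equation}
Put $\rho_w\coloneqq\rho\big((T_s(w),R),(T'_s(w),R)\big)$. The pair $(T'_s,S_s)$ has the law of
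$(T_s,S_s)$, and $U_s$ is independent of $(S_s,R)$. Thus Fact \ref{f-ent}(i) applies, and by
\eqref{e-tc} and \eqref{e-R},
\[ 2\sum_{w}\rho_w^2\le\sum_w\Big(H\big(T_s(w)\mid S_s\big)-H\big(T_s(w)\mid S_s,R\big)\Big)
\le(K+3)\beta M^{d-1}\le4K\beta M^{d-1}. \]
Finally, $v_s$ is uniform on $[M]^d$ and independent of $(T_s,T'_s,R)$. Given $v_s=w$, the sampled
entries $W_t(v_t)$ with $t\neq s$ are fixed coordinates of $R$. So the replacement moves the law by at
most $M^{-d}\sum_w\rho_w$, which is at most $\sqrt{2K\beta/M}$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection{Completion of the proof}

It remains to place the boxes so that their shells are $(d-1)$-dimensional.

\begin{proof}[Proof of Proposition \ref{p-red}]
Write $*\coloneqq n'+1$. By \eqref{e-hyp}, there are intervals $I_1<\dots<I_{n'}<I_*$ in $[n]$ with
$\ell$ points each. Let $B_i$ consist of the last $M$ points of $I_i$, and let
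$A_i\coloneqq I_i\setminus B_i$. For $x\in\binom{[n']}{d-1}$ define
\[ Y_x\coloneqq\bbx_{I_*\cup\bigcup_{i\in x}I_i},\qquad\text{with values in }
\cy\coloneqq\cx^{\binom{[d\ell]}{d}}. \]
Then $\log|\cy|\le(dM^2)^d\beta\le M^{3d}\beta$. Each $\bby_L$ is a function, depending only on $|L|$,
of the subarray of $\bbx$ on $I_*\cup\bigcup_{i\in L}I_i$. Hence $\bby$ is $\eta$-spreadable.

For $s=\{i_1<\dots<i_d\}\subseteq[k]$, let $T_s$ and $S_s$ be the core and the shell of the box of
side $\ell$ on the sets
\[ B_{i_1}\cup A_{i_2}\ <\ B_{i_2}\cup A_{i_3}\ <\ \cdots\ <\ B_{i_d}\cup A_*. \]
Thus $T_s$ lists the entries of $\bbx$ on $B_{i_1}\times\dots\times B_{i_d}$. Consider a position $u$ in
the shell, and let $r$ be least with $u_r>M$. The first $r-1$ indices of the corresponding entry of
$\bbx$ lie in $B_{i_1},\dots,B_{i_{r-1}}$, and the others lie in
$I_{i_{r+1}}\cup\dots\cup I_{i_d}\cup I_*$. None lies in $I_{i_r}$. So this entry is a coordinate of
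$Y_{s\setminus\{i_r\}}$, and which coordinate it is depends only on $u$. In other words,
$S_s=\phi(Y_{\partial s})$, where $\phi\colon\cy^d\to\cx^{[\ell]^d\setminus[M]^d}$ merely reads off
coordinates and does not depend on $s$. Define
\[ \Psi(y,w,\tau)\coloneqq g\big(\phi(y),\tau\big)(w). \]

For fixed $v_1,\dots,v_k$, the family $\langle T_s(v_s)\rangle_s$ is the subarray of $\bbx$ on
$\{B_1(v_1),\dots,B_k(v_k)\}$. By convexity,
$\rho\big(\bbx_{[k]},\langle T_s(v_s)\rangle_s\big)\le\eta$. Next, each $(T_s,S_s)$ is within distance
$\eta$ of $(T,S)$. After enlarging the probability space, we can therefore modify each of these pairs
on an event of probability at most $\eta$ so that it becomes an exact copy of $(T,S)$. We take $(v_i)$
and $(U_s)$ independent of all of this, and apply Lemma \ref{l-res} to the modified pairs. Undoing the
modification changes each of the two families in that lemma with probability at most $K\eta$.
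Hence, by \eqref{e-hyp}, the left-hand side of \eqref{e-red} is at most
\[ K\sqrt{2K\beta/M}+(2K+1)\eta\le\frac{\delta}{\sqrt2}+\frac{3K}{M^2}
\le\frac{\delta}{\sqrt2}+\frac{3\delta}{16}\le\delta. \qedhere \]
\end{proof}


\section{Proofs of Theorems \ref*{t-main} and \ref*{t-fun}} \label{sec3}

Both theorems will be deduced from Theorem \ref{t-ext}. It is a finite counterpart of Kallenberg's
theorem that an infinite spreadable array extends to an exchangeable one \cite[Corollary 7.16]{Kal05},
a result that we do not use.

\subsection{The extension theorem}

Put $e_d\coloneqq4^d(d+1)!$, so that $e_d\ge4d\,e_{d-1}+4$ for $d\ge1$.

\begin{thm} \label{t-ext}
Let $n\ge k\ge d\ge0$ be integers with $k\ge1$, let $\beta\ge1$ and $0<\delta\le1$, and let
$M\ge4k^{3d}\beta\delta^{-2}$ be an integer with $n\ge M^{e_d}$. Let $\bbx$ be an $\cx$-valued,
$M^{-e_d}$-spreadable, $d$-dimensional random array on $[n]$, where $\log|\cx|\le\beta$. Then for every
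finite set $\Omega$ there is a random function $F\colon\Omega^d\to\cx$ such that
\[ \rho\big(\bbx_{[k]},\langle F(\omega_s)\rangle_s\big)\le d\delta
\qquad\text{for all distinct }\omega_1,\dots,\omega_k\in\Omega. \]
\end{thm}

\begin{proof}
We use induction on $d$. If $d=0$, then $\Omega^d$ is a single point, and we give $F$ the value
$X_\emptyset$ there. Let $d\ge1$, and put
\[ \beta'\coloneqq M^{3d}\beta,\qquad M'\coloneqq M^{4d},\qquad n'\coloneqq(M')^{e_{d-1}}. \]
Then $n'\ge M\ge k$ and $M^{e_d}\ge n'M^4\ge2n'M^2$. So Proposition \ref{p-red} applies with
$\eta=M^{-e_d}$, and provides $\cy$, $\bby$ and $\Psi$. Since $\eta\le1/n'$ and
$M'\ge M^{3d+1}\ge4k^{3(d-1)}\beta'\delta^{-2}$, the inductive hypothesis applies to $\bby$ with the
parameters $n',\beta',M'$. It provides a random function $G\colon\Omega^{d-1}\to\cy$.

Choose $v(a)$ uniformly in $[M]$ for each $a\in\Omega$, and $U(\alpha)$ uniformly in $[0,1]$ for each
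$\alpha\in\Omega^d$, independently of one another and of $G$. For
$\alpha=(\alpha_1,\dots,\alpha_d)\in\Omega^d$, let $\alpha^{(r)}$ be $\alpha$ with its $r$-th
coordinate deleted, and set
\[ F(\alpha)\coloneqq\Psi\Big(\big(G(\alpha^{(r)})\big)_{r=1}^d,\ \big(v(\alpha_r)\big)_{r=1}^d,\ U(\alpha)\Big). \]
If $\omega_1,\dots,\omega_k$ are distinct, then the variables $v(\omega_i)$ and $U(\omega_s)$ are
independent. Hence $\langle F(\omega_s)\rangle_s$ arises from
$\langle G(\omega_x):x\in\binom{[k]}{d-1}\rangle$ by the same randomized map that produces
$\langle\Psi(Y_{\partial s},v_s,U_s)\rangle_s$ from $\bby_{[k]}$. The two inputs are within distance
$(d-1)\delta$, and therefore so are the two outputs. Adding \eqref{e-red} finishes the induction.
\end{proof}

\subsection{Deduction of the two theorems}

Apply Theorem \ref{t-ext} with
\[ \beta=2\log m,\qquad\delta=\frac{\ee}{2d},\qquad
M=\big\lceil32\,d^2k^{3d}\ee^{-2}\log m\big\rceil,\qquad|\Omega|=\lceil2k^2/\ee\rceil, \]
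noting that $M^{e_d}=C_0$. Let $\omega_1,\dots,\omega_k$ be uniform on $\Omega$, and independent of one
another and of $F$. They fail to be distinct with probability at most $\binom{k}{2}/|\Omega|\le\ee/4$.
Thus, for every $L\in\binom{[n]}{k}$,
\[ \rho\big(\bbx_L,\langle F(\omega_s)\rangle_s\big)\le\frac{1}{C_0}+\frac{\ee}{2}+\frac{\ee}{4}\le\ee. \]
Conditioning on $F$ writes the law of $\langle F(\omega_s)\rangle_s$ as a convex combination, with
weights $\lambda_j>0$ $(j\in J)$, of the laws of $\langle f_j(\omega_s)\rangle_s$ for deterministic maps
$f_j\colon\Omega^d\to\cx$. These laws lie in a simplex of dimension $m^{\binom{k}{d}}-1$, so by
Carath\'eodory's theorem we may assume that $|J|\le m^{\binom{k}{d}}$. Let $\mu_j$ be uniform, and let
$h^a_j$ be the indicator of $f_j^{-1}(a)$. For the array $\bbz$ given by \eqref{e-mix}, every $\bbz_L$
with $|L|=k$ has the law of $\langle F(\omega_s)\rangle_s$. This proves Theorem \ref{t-main}.

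For Theorem \ref{t-fun}, take step functions $\iota\colon[0,1]\to J$ and $\pi\colon[0,1]\to\Omega$ that
carry Lebesgue measure to $(\lambda_j)$ and to the uniform measure respectively, and set
\[ f(z,x_1,\dots,x_d)\coloneqq f_{\iota(z)}\big(\pi(x_1),\dots,\pi(x_d)\big). \]
The resulting array has the same law as $\bbz$. \qed

\subsection{Comparison of the constants} \label{s-const}

We verify the claim made in Remark \ref{r-const}. Put $y\coloneqq k^d$ and
$x\coloneqq2^8m^{7y}\ee^{-2}$. Each of $d$, $d^2$ and $d!$ is at most $y$, and $y\le m^y$. Therefore,
\[ M\le33\,y^4m\,\ee^{-2}\le x,\qquad e_d\le8^d\,d!\le m^{4y}\le x,\qquad
|J|\le m^y\le x,\qquad|\Omega|\le3y^2/\ee\le x. \]
It follows that $C_0$, $|J|$ and $|\Omega|$ are all at most $x^x\le\exp(x^2)\le\exp^{(2)}(x)\le C$.


\begin{thebibliography}{BGK23}

\bibitem[Ald81]{Ald81}
D. J. Aldous, \emph{Representations for partially exchangeable arrays of random variables},
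J. Multivariate Anal. 11 (1981), 581--598.

\bibitem[AS19]{AS19}
M. A. Alhejji and G. Smith, \emph{A tight uniform continuity bound for equivocation}, arXiv:1909.00787.

\bibitem[BGK23]{BGK23}
M. Berta, L. Gavalakis and I. Kontoyiannis, \emph{A third information-theoretic approach to finite
de Finetti theorems}, arXiv:2304.05360.

\bibitem[BH17]{BH17}
F. G. S. L. Brand\~{a}o and A. W. Harrow, \emph{Quantum de Finetti theorems under local measurements
with applications}, Comm. Math. Phys. 353 (2017), 469--506.

\bibitem[CT06]{CT06}
T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd edition, Wiley, 2006.

\bibitem[DF80]{DF80}
P. Diaconis and D. Freedman, \emph{Finite exchangeable sequences}, Ann. Probab. 8 (1980), 745--764.

\bibitem[DTV25]{DTV25}
P. Dodos, K. Tyros and P. Valettas, \emph{Decompositions of finite high-dimensional random arrays},
Fund. Math. 268 (2025), 101--150; arXiv:2102.11102.

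\bibitem[FT85]{FT85}
D. H. Fremlin and M. Talagrand, \emph{Subgraphs of random graphs},
Trans. Amer. Math. Soc. 291 (1985), 551--582.

\bibitem[Hoo79]{Hoo79}
D. N. Hoover, \emph{Relations on probability spaces and arrays of random variables},
preprint, Institute for Advanced Study, 1979.

\bibitem[Kal92]{Kal92}
O. Kallenberg, \emph{Symmetries on random arrays and set-indexed processes},
J. Theoret. Probab. 5 (1992), 727--765.

\bibitem[Kal05]{Kal05}
O. Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

\bibitem[RT12]{RT12}
P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP
hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms (2012), 373--387.

\bibitem[Raz98]{Raz98}
R. Raz, \emph{A parallel repetition theorem}, SIAM J. Comput. 27 (1998), 763--803.

\bibitem[VA14]{VA14}
A. Volfovsky and E. Airoldi, \emph{Sharp total variation bounds for finitely exchangeable arrays},
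arXiv:1407.6092.

\end{thebibliography}

\end{document}
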